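\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\title{Matching rules for cut and projection tilings\\
of arbitrary algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which planar cut and projection patterns with polytopal acceptance
domains have perfect matching rules, or equivalently which $\Z^2$-rotations of a
torus have a polytopal Markov partition. We construct such a partition for every
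minimal rotation of $\T^{2m-2}$ defined over a real number field of degree $m$.
This includes the $n$-fold cyclotomic scheme for every non-crystallographic $n$.
We deduce that a minimal rotation extends to one with a polytopal Markov
partition if and only if it is algebraic. On $\T^2$, we prove that a piecewise
smooth Markov partition is polygonal, and that one exists if and only if the
rotation is defined over a quadratic field. This answers a question of Labb\'e.
\end{abstract}

\section*{Introduction}

The atoms of a quasi-crystal interact over short distances, and yet they are
ordered at all scales. The usual mathematical account of this fact is a set of
\emph{matching rules}: a finite list of forbidden patches which forces the
global structure. The rules are \emph{perfect} when the tilings which obey them
are exactly those of the given tiling space. The model case is the Penrose
tiling. It was defined by rules, and de Bruijn~\cite{dB} showed that it is also
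obtained by cut and projection, with polygonal acceptance domains.

It has been asked since the 1980's which other cut and projection schemes behave
in this way. The classical examples are based on quadratic irrationalities, and
so are the symmetries of order $5$, $8$, $10$ and $12$ found in alloys. This
suggests that flat acceptance domains and perfect rules can only be combined in
degree two.

The problem has a simple dynamical form. Let $\Z^2$ act on a torus $\T^k$ by
translations, and code the orbits by a finite partition. The sites which carry a
given symbol form a cut and projection set with internal space $\R^k$. If the
codings separate points and form a subshift of finite type, the partition is
called a \emph{Markov partition}. Labb\'e found polygonal Markov partitions of
$\T^2$ behind the Jeandel--Rao tiles and the metallic mean
tiles~\cite{La1,La2,La3}. At the end of~\cite{La3} he asks which rotations of
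$\T^2$ have a Markov partition, and when it is smooth or polygonal. By analogy
with toral automorphisms~\cite{Caw}, he expects the smooth ones to be piecewise
linear and to come from numbers of degree two.

We prove three theorems. The first (theorem~\ref{existence}) shows that there is
no restriction on the degree. If $K$ is a real number field of degree $m\geq2$,
every minimal rotation of $\T^{2m-2}$ defined over $K$ has a polytopal Markov
partition. In particular the sevenfold scheme has one. The second
(theorem~\ref{algebraic}) states that a minimal rotation can be completed, by
adding coordinates, to one with a polytopal Markov partition if and only if it
is algebraic. The third (theorem~\ref{twotorus}) settles the smooth and polygonal
cases of Labb\'e's question: on $\T^2$ they are the same, and they occur exactly
for quadratic rotations. We do not treat partitions with fractal boundary.

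The method comes from Julien's computation of the complexity of cut and
projection tilings~\cite{Jul}, which builds on~\cite{FHK}. There, a patch is
identified with a cell of an arrangement of hyperplanes in the internal space.
The number of cells is governed by the ranks of the stabilizers of the
hyperplanes, and the cohomology by the number of orbits of their intersections.
We apply this description to the patches which do \emph{not} occur. A finite set
of rules says that finitely many cells are empty, so it survives any deformation
which preserves a finite arrangement. Together with a lower bound on the ranks of
the stabilizers, this gives our obstructions. Conversely, we build an arrangement
whose slope and position are forced by local rules. We shift some of its
hyperplanes so that the intersections which could still produce unwanted tilings
fall into finitely many orbits.

Much is known for canonical acceptance domains. Levitov~\cite{Lev} found a
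necessary condition for perfect rules, which among the canonical $n$-fold tilings
leaves only the quadratic ones. Le~\cite{Le} proved that a slope with undecorated
rules is algebraic, and B\'edaride and Fernique~\cite{BF2} that it is quadratic
for a plane in $\R^4$. Our obstructions extend these ideas to general acceptance
domains, which allows for decorations. In the other direction, the closest work
is that of Le, Piunikhin and Sadov~\cite{LPS}, who gave decorated rules for
quadratic planes in $\R^4$. The case $m=2$ of theorem~\ref{existence} is a
version of their result.

Beyond degree two, there are \emph{weak} rules, which force the tiling only up to
bounded fluctuations~\cite{Soc,BF1}. With decorations they exist for all
computable slopes~\cite{FS}. Substitution tilings are factors of systems with
matching rules~\cite{Moz,GS}, but these constructions do not describe the
decorated tilings by polytopal acceptance domains. To our knowledge, no polytopal
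Markov partition was known for a $\Z^2$-rotation with an entry of degree three or
more. Two ingredients of our construction have earlier forms. Three families of
lines are used to force Sturmian sequences in the Sturmian lattices of Akiyama,
Hamada and Ito~\cite{AHI}, and lemma~\ref{three} is a statement of that kind.
Rule (R4) below is a coincidence in the sense of~\cite{BF3}.

\section{Definitions and General Properties}

\subsection{Rotations and Their Codings}

A real $k\times2$ matrix $\alpha$ defines an action $u\mapsto u+\alpha n$ of
$\Z^2$ on $\T^k=\R^k/\Z^k$, which we call a \emph{rotation}. It is \emph{minimal}
if the group $\Gamma=\Z^k+\alpha\Z^2$ is dense in $\R^k$. By Kronecker's theorem,
this means that $v\alpha\notin\Q^2$ for every non-zero row vector $v\in\Q^k$. The
\emph{frequency module} of $\alpha$ is the subgroup of $\R^2$ generated by $\Z^2$
and the rows of $\alpha$. From now on, $\alpha$ is minimal.

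\begin{definition}
A \emph{partition} is a finite family $(P_a)$ of disjoint open subsets of $\T^k$,
its \emph{atoms}, whose union is dense. The complement of this union is its
\emph{boundary}. The partition is \emph{polytopal} if each atom is the image of a
finite union of bounded open convex polytopes of $\R^k$. It is
\emph{semialgebraic} if each atom is the image of a bounded semialgebraic set.
\end{definition}

A point $u$ is \emph{regular} if its orbit avoids the boundary. Regular points
are dense, by Baire's theorem. The \emph{coding} $w_u$ of a regular point is
defined by $w_u(n)=a$ when $u+\alpha n\in P_a$. We write $X$ for the closure of
the set of codings.

The \emph{cell} of a pattern $p$ with finite support $D\subset\Z^2$ is the open
set
\[
\bigcap_{n\in D}\big(P_{p(n)}-\alpha n\big).
\]
A pattern occurs in $X$ if and only if its cell is not empty. In that case
finitely many translates of the cell by $\alpha\Z^2$ cover the torus, so the
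pattern occurs in every element of $X$. Hence $X$ is a minimal subshift.

\begin{definition}[see~\cite{La1}]
The partition is \emph{separating} if there is a continuous map $f:X\to\T^k$ with
$f(w_u)=u$ for all regular $u$. Equivalently, the diameters of the cells of the
patterns on $[-n,n]^2$ tend to zero. It is a \emph{Markov partition} if moreover
$X$ is of finite type, that is, defined by finitely many forbidden patterns.
\end{definition}

The map $f$ commutes with the actions. If $w=\lim w_{u_l}$, then $u_l\to f(w)$.
Since the atoms are open, it follows that
\begin{equation}\label{fibre}
f(w)+\alpha n\in P_a\quad\Longrightarrow\quad w(n)=a.
\end{equation}
In particular a regular point has only one preimage under $f$.

\subsection{Commensurable Rotations}

\begin{lemma}\label{commens}
Let $\alpha,\alpha'$ be minimal rotations of $\T^k$. Assume that
$C\alpha'-N\alpha$ has integer entries, for an integer $N\geq1$ and an integer
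matrix $C$ with $\det C\neq0$. If $\alpha$ has a polytopal Markov partition, so
does $\alpha'$.
\end{lemma}

\begin{proof}
Let $D$ be a large square centered at the origin. The non-empty cells of the
patterns on $D$ form a polytopal partition. Its subshift for the rotation
$N\alpha$ is the image of $X$ under the injective map
$w\mapsto(w|_{Nn+D})_{n}$. This image is of finite type: its rules say that
overlapping blocks agree and that the rules of $X$ hold. So $N\alpha$ has
polytopal Markov partitions with arbitrarily small atoms. We may therefore assume
that $N=1$ and that the atoms are as small as we wish.

The map $C:\T^k\to\T^k$ is a covering of degree $\delta=|\det C|$. The preimage
of an atom splits into $\delta$ polytopal pieces, and we can assume that the
distance between two of them exceeds the diameter of every piece. Let $X'$ be the
subshift of the partition into pieces, for the rotation $\alpha'$. Let $Y'$
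consist of the configurations $w'$ of pieces which project into $X$, and such
that $w'(n)+\alpha'e$ meets $w'(n+e)$ for all $n$ and both basis vectors $e$.
Then $Y'$ is of finite type and contains $X'$.

An element of $Y'$ is determined by its projection and its piece at the origin.
So $Y'$ has at most $\delta$ elements above a given $w\in X$. If $w$ is a coding,
$X'$ has an element above $w$ for each of the $\delta$ possible pieces at the
origin. By compactness this holds for all $w\in X$. Thus $X'=Y'$. Finally, send
$w'$ to the preimage of $f(w)$ which lies in the closure of the piece $w'(0)$.
This map is continuous, so the new partition is separating.
\end{proof}

\section{Markov Partitions in Every Degree}

\subsection{Statement of the Theorem}

\begin{theo}\label{existence}
Let $K\subset\R$ be a number field of degree $m\geq2$. Every minimal rotation of
$\T^{2m-2}$ whose entries belong to $K$ has a polytopal Markov partition.
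\end{theo}

The hypothesis says that the rows of $\alpha$ form a basis of the $\Q$-vector
space $K^2/\Q^2$. Any two such matrices are related as in lemma~\ref{commens}. So
it is enough to treat the rotation
\[
\alpha_\theta(x,y)=(\theta x,\ldots,\theta^{m-1}x,\ \theta y,\ldots,
\theta^{m-1}y)
\]
for one generator $\theta$ of $K$.

Here is the plan. We describe a point of the torus by a family of sequences of
the form $l\mapsto\fl{\theta l+\rho}$. Local rules force these sequences to have
a common slope $t$. Composing them produces the powers of $t$, and a further rule
forces $t$ to be $\theta$. This gives a subshift of finite type $Y\supseteq X$,
which differs from $X$ only above the singular hyperplanes. The last step is to
remove $Y\setminus X$ with finitely many rules.

\subsection{Preliminary Lemmas}

Let $\theta>1$ be an algebraic integer which generates $K$. Write its minimal
polynomial as
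\[
\sum_{j=0}^m a_jz^j=(z-\theta)\sum_{j=0}^{m-1}c_jz^j,\qquad a_m=1.
\]
Each $c_j$ is a monic integer polynomial in $\theta$ of degree $m-1-j$. So the
$c_j$ belong to $\Z[\theta]$ and are linearly independent over $\Q$. For all
$n=(n_0,\ldots,n_m)\in\R^{m+1}$, we have
\begin{equation}\label{horner}
\sum_{j=0}^m a_jn_j=\sum_{j=0}^{m-1}c_j(n_{j+1}-\theta n_j).
\end{equation}
Put $b=\fl\theta$. Replacing $\theta$ by $N\theta$ spreads its conjugates apart
and multiplies $c_j$ by $N^{m-1-j}$. We may therefore assume:
\begin{equation}\label{large}
\text{no other conjugate of $\theta$ lies in $[b,b+1]$, and}\quad
|c_0|>\sum_{j\geq1}|c_j|.
\end{equation}
We define
\[
A=\Z+\theta\Z,\qquad
F=\{\rho\in\R^m: c\cdot\rho=0\},\qquad
\cN=\{n\in\Z^{m+1}: a\cdot n=0\}.
\]
The coordinates $n_0,\ldots,n_{m-1}$ of an element of $\cN$ can be chosen freely.
For $n\in\cN$, put $n^\star=(\theta n_j-n_{j+1})_{0\leq j<m}$. This vector
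belongs to $F$ by~\eqref{horner}.

\begin{lemma}\label{lattice}
\textup{(i)} There is a linear isomorphism $F\to\R^{m-1}$ which sends $n^\star$
to $(\theta^jn_0-n_j)_{1\leq j<m}$. In particular $\cN^\star$ is dense in $F$.

\textup{(ii)} $F\cap A^m=\cN^\star$.
\end{lemma}

\begin{proof}
(i) Given $(z_1,\ldots,z_{m-1})$, put $z_0=0$, define $z_m$ by $a\cdot z=0$, and
put $\rho_j=z_{j+1}-\theta z_j$. By~\eqref{horner} this is a linear map
$\R^{m-1}\to F$. It is injective, hence bijective, and it sends
$(\theta^jn_0-n_j)_j$ to $n^\star$. Density follows from Kronecker's theorem.

(ii) Let $\rho\in F$, with $\rho_j\in\theta n_j+\Z$ and $n_j\in\Z$ for $j<m$.
Complete the $n_j$ to $n\in\cN$. Then $\rho-n^\star$ is an integer vector of $F$.
It vanishes because the $c_j$ are independent.
\end{proof}

Let $G=\cN\times\cN$, and let $\Lambda$ be the subgroup of pairs $(n^1,n^2)$ with
$n^1_0=n^2_0=0$. By (i), we can identify $\T^{2m-2}$ with $F^2/\Lambda^\star$.
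The rotation $\alpha_\theta$ becomes the action of $G/\Lambda=\Z^2$ by the
translations $(n^{1\star},n^{2\star})$.

A function $h:\Z\to\Z$ has \emph{slope} $t$ if $h(l)-tl$ is bounded. It has
\emph{intercept} $\rho$ if moreover
\[
tl+\rho-1\leq h(l)\leq tl+\rho\qquad\text{for all }l.
\]
If $t$ is irrational, the numbers $h(l)-tl$ are dense modulo $1$, and so
\begin{equation}\label{supinf}
\rho=\sup_l\,(h(l)-tl)=1+\inf_l\,(h(l)-tl).
\end{equation}

\begin{lemma}\label{three}
Let $h,g,e:\Z\to\Z$ satisfy $e(l+y)-h(l)-g(y)\in\{0,1\}$ for all $l,y$. Then they
have a common slope $t$. If $t$ is irrational, they have intercepts of the form
$\rho$, $\sigma$ and $\rho+\sigma$ respectively.
\end{lemma}

\begin{proof}
Comparing the hypothesis at $(l+p,y)$ and at $(l,y+p)$ gives
\begin{equation}\label{compare}
\big|\,(h(l+p)-h(l))-(g(y+p)-g(y))\,\big|\leq1 .
\end{equation}
So $|h(l+p)-h(l)-h(p)+h(0)|\leq2$. An almost additive function on $\Z$ is at
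bounded distance from a linear one. Thus $h$ has a slope $t$, and $g$ and $e$
have the same slope.

Assume that $t$ is irrational. Let $\tilde h,\tilde g,\tilde e$ be the bounded
functions obtained by subtracting the linear part. For $p\neq0$, the differences
$\tilde g(y+p)-\tilde g(y)$ lie in $\Z-tp$, which is at positive distance from
$0$. As $\tilde g$ is bounded, one of them is negative. By~\eqref{compare},
$\tilde h(l+p)-\tilde h(l)<1$ for all $l$. Hence $h$ has intercept
$\rho=\sup\tilde h$. In the same way, $g$ has an intercept $\sigma$. For all $l$
and $p$, the hypothesis at $(l,p-l)$ now gives
\[
\tilde h(l)+\sigma-1\leq\tilde e(p)\leq\tilde h(l)+\sigma+1 .
\]
Take the supremum over $l$ on the left and the infimum on the right.
By~\eqref{supinf}, we get $\rho+\sigma-1\leq\tilde e(p)\leq\rho+\sigma$.
\end{proof}

The next lemma provides the shifts of the hyperplanes. A \emph{partial sum} is a
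number $C=\sum_{j\in I}c_j$ with $I\subseteq\{1,\ldots,m-1\}$. It vanishes only
if $I$ is empty. For a prime $q$, let $\mathcal O_q$ be the ring of fractions
with numerator in $\Z[\theta]$ and denominator an integer prime to $q$. Note that
$1/q\notin\mathcal O_q$.

\begin{lemma}\label{primes}
There are distinct primes $q_1,q_2$ with the following property. Let
$\{i,i'\}=\{1,2\}$ and let $C$ be a non-zero partial sum. Then $c_0$, $C$ and
$c_0+q_iC$ are invertible in $\mathcal O_{q_{i'}}$.
\end{lemma}

\begin{proof}
An element of $\Z[\theta]$ whose norm is prime to $q$ is invertible in
$\mathcal O_q$. Choose $q_1$ dividing none of the norms of the non-zero numbers
$c_0$, $C$, $c_0+C$. By Dirichlet's theorem, choose $q_2\equiv1\pmod{q_1}$
dividing none of the norms of the non-zero numbers $c_0$, $C$, $c_0+q_1C$. The
norm of $c_0+q_2C$ is congruent to that of $c_0+C$ modulo $q_1$, so it is prime
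to $q_1$.
\end{proof}

\subsection{The Rules}

The construction has two \emph{sides} $i=1,2$, one for each axis of $\Z^2$. We
write $i'=3-i$, and we omit the superscript $i$ when the side is fixed. On side
$i$, put $\mu_0=q_i$, and $\mu_j=1$ for $1\leq j<m$.

A \emph{system} $s$ is a family of $4m$ functions $h^i_j,e^i_j:\Z\to\Z$, where
$0\leq j<m$. Systems carry the topology of pointwise convergence. On side $i$, we
derive from $s$ the following functions:
\begin{gather*}
\bar h_j(l)=\fl{\frac{h_j(\mu_jl)}{\mu_j}},\qquad
g(y)=\fl{\frac{h^{i'}_0(q_{i'}y)+1}{q_{i'}}},\qquad
\kappa_j(l,y)=e_j(l+y)-h_j(l)-g(y),\\
\nu_0(x)=x,\qquad \nu_{j+1}(x)=\bar h_j(\nu_j(x)),\qquad
r(x)=\sum_{j=0}^m a_j\nu_j(x).
\end{gather*}
Let $J=\{-\sum_j c_jt_j: 0<t_j<1\}$. This is an open interval of length
$\sum_j|c_j|$.

\begin{definition}
A system is \emph{admissible} if the following holds on both sides.
\begin{itemize}
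\item[(R1)] The increments $\Delta h_j(l)=h_j(l+1)-h_j(l)$ belong to $\{b,b+1\}$.
\item[(R2)] The \emph{carries} $\kappa_j(l,y)$ belong to $\{0,1\}$.
\item[(R3)] $r(x)\in J$ for all $x$.
\item[(R4)] There are no $\eps=\pm1$ and $n\in\cN$ such that, for every $j$, the
number $\bar h_j(n_j)-n_{j+1}$ equals $0$ if $\eps c_j>0$ and $-1$ if
$\eps c_j<0$.
\end{itemize}
\end{definition}

For $u=(\rho^1,\rho^2)\in F^2$, put
\[
\sigma^i=\rho^{i'}_0+\frac1{q_{i'}},\qquad
U^i_j=\mu_j\rho^i_j,\qquad V^i_j=U^i_j+\sigma^i .
\]
We call the $4m$ affine functions $U^i_j,V^i_j$ the \emph{forms}. A form is
\emph{singular} at $u$ if its value belongs to $A$, and $u$ is \emph{generic} if
no form is singular. For generic $u$, define the system $s_u$ by
\[
h_j(l)=\fl{\theta l+U_j},\qquad e_j(l)=\fl{\theta l+V_j}.
\]
Then $\bar h_j(l)=\fl{\theta l+\rho_j}$ and $g(y)=\fl{\theta y+\sigma}$.

The system $s_u$ is admissible. Indeed, (R1) and (R2) are clear.
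By~\eqref{horner}, $r(x)=\sum c_j(\rho_j-t_j)=-\sum c_jt_j$, where $t_j\in(0,1)$
is the fractional part of $\theta\nu_j(x)+\rho_j$. This gives (R3). Finally,
$\bar h_j(n_j)-n_{j+1}=\fl{v_j}$, where $v=\rho+n^\star\in F$ has no zero
coordinate. A failure of (R4) would give $\eps c_jv_j>0$ for all $j$, which
contradicts $c\cdot v=0$.

The group $G$ acts on systems. An element with component $n$ on side $i$ and $n'$
on side $i'$ replaces the functions of side $i$ by
\[
h_j(\,\cdot+\mu_jn_j)-\mu_jn_{j+1},\qquad
e_j(\,\cdot+\mu_jn_j+n'_0)-\mu_jn_{j+1}-n'_1 .
\]
Then $\bar h_j$, $\nu_j$, $r$ and $\kappa_j$ become respectively
$\bar h_j(\cdot+n_j)-n_{j+1}$, $\nu_j(\cdot+n_0)-n_j$, $r(\cdot+n_0)$ and
$\kappa_j(\cdot+\mu_jn_j,\cdot+n'_0)$. So the action preserves admissibility. On
the systems $s_u$, it translates $u$ by $(n^{1\star},n^{2\star})$.

Each $\Lambda$-orbit contains exactly one \emph{normalized} system, that is, one
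with $\nu_1(0)=\dots=\nu_{m-1}(0)=0$ on both sides. The system $s_u$ is
normalized when $u$ lies in the fundamental domain
\[
\Pi=\{u\in F^2: 0\leq\rho^i_j<1\text{ for }i=1,2\text{ and }0\leq j\leq m-2\}.
\]

We now encode an admissible system $s$ by a configuration $w(s)$ on $\Z^2$. The
symbol at a site has one part for each side $i$. Let $x$ be the $i$-th coordinate
of the site, and $y$ the other one. This part consists of:
\begin{itemize}
\item the integer $r(x)$, and the residue of $h_0(q_ix)$ modulo $q_i$;
\item for each $j<m$, the word formed by the pairs
$(\Delta h_j(l),\kappa_j(l,y))$ for $\mu_j\nu_j(x)\leq l<\mu_j\nu_j(x+1)$.
\end{itemize}
The increments of $\bar h_j$ also belong to $\{b,b+1\}$. So these words are
non-empty and of bounded length, and there are finitely many symbols. An element
$(n^1,n^2)$ of $G$ shifts $w(s)$ by $(n^1_0,n^2_0)$.

\begin{lemma}\label{encoding}
The map $s\mapsto w(s)$ is a homeomorphism from the set of normalized admissible
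systems onto a subshift of finite type $Y$.
\end{lemma}

\begin{proof}
Fix a side $i$, and put $\ell_j(x)=\nu_j(x+1)-\nu_j(x)$, so that $\ell_0=1$. The
residue and word number $0$ at $x$ determine the residue at $x+1$, the number
$\ell_1(x)$, and the increment $\Delta g^{i'}(x)$. For $j\geq1$, the sum of the
increments in word number $j$ is $\ell_{j+1}(x)$. With these quantities read from
the symbols, $w(s)$ satisfies the following conditions.
\begin{itemize}
\item[(a)] Apart from the carries, the data of side $i$ do not depend on $y$.
\item[(b)] Consecutive residues are related as above. Word number $j$ has length
$\mu_j\ell_j(x)$, and $r(x+1)-r(x)=\sum_j a_j\ell_j(x)$.
\item[(c)] When the words number $j$ are concatenated in the direction $x$,
\[
\kappa_j(l+1,y)+\Delta h_j(l)=\kappa_j(l,y+1)+\Delta g(y).
\]
\end{itemize}
These conditions only involve $2\times2$ blocks.

Conversely, take a configuration which satisfies them. Number the letters so that
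each word at $x=0$ starts at $l=0$. Define $h_j$ by summing its increments from
the following initial values: $h_0(0)$ is the residue at $0$, taken in $[0,q_i)$;
$h_j(0)=0$ for $1\leq j\leq m-2$; and $h_{m-1}(0)=r(0)$. These are the only
values possible for a normalized system. By (b) and induction on $j$, word number
$j$ at $x$ starts at $\mu_j\nu_j(x)$, and the recorded value of $r(x)$ is the
correct one. By (c), $\kappa_j(l,y)+h_j(l)+g(y)$ depends only on $l+y$, and this
defines $e_j$. We obtain a unique normalized system satisfying (R1)--(R3). Each
of its values depends on finitely many symbols, and conversely.

It remains to see that (R4) is a local condition. Given $n_0=x$ and $\eps$, the
equations in (R4) determine $n_1,\ldots,n_m$ in turn. By (R1), the differences
$n_j-\nu_j(x)$ are bounded, and they can be computed from the symbols at bounded
distance from $x$. The rule says that
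$r(x)+\sum_j a_j(n_j-\nu_j(x))\neq0$.
\end{proof}

\begin{prop}\label{parameter}
For every admissible system $s$, there is a unique $u\in F^2$ such that all the
$h^i_j$ and $e^i_j$ have slope $\theta$, and intercepts $U^i_j$ and $V^i_j$
respectively. This \emph{parameter} $u$ is a continuous and $G$-equivariant
function of $s$.
\end{prop}

\begin{proof}
Apply lemma~\ref{three} to each triple $(h^i_j,g^i,e^i_j)$. Since $g^i$ has the
same slope as $h^{i'}_0$, all the functions have a common slope $t\in[b,b+1]$.
Then $\nu_j(x)=t^jx+O(1)$. As $r$ is bounded, $\sum a_jt^j=0$, and $t=\theta$
by~\eqref{large}.

Define $\rho^i\in\R^m$ by letting $\mu_j\rho^i_j$ be the intercept of $h^i_j$.
For integers $z$ and $q\geq1$, we have $(z+1)/q-1\leq\fl{z/q}\leq z/q$. Hence
$\bar h^i_j$ has intercept $\rho^i_j$, and $g^i$ has intercept $\sigma^i$. By
lemma~\ref{three}, $e^i_j$ has intercept $V^i_j$.

We must show that $R=c\cdot\rho$ vanishes on each side. By~\eqref{horner},
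$r(0)\in R+\overline J$. Together with (R3), this gives $|R|<\sum|c_j|$. Assume
that $R\neq0$, and let $\eps$ be its sign. The conditions
\[
\eps c_jv_j>0,\qquad |v_j|<1\qquad(0\leq j<m)
\]
then define a non-empty open subset of the affine hyperplane $c\cdot v=R$. By
lemma~\ref{lattice}, it contains a point $v=\rho+n^\star$. No $v_j$ is an
integer, so $\bar h_j(n_j)-n_{j+1}=\fl{v_j}$. This contradicts (R4).

Uniqueness and equivariance follow from~\eqref{supinf}. The same formula shows
that an intercept is both lower and upper semicontinuous in $s$.
\end{proof}

We can now define the partition. For generic $u\in\Pi$, the symbol of $w(s_u)$ at
the origin depends on the integer parts of finitely many functions
$\theta l+U^i_j$ and $\theta l+V^i_j$. Cut the interior of $\Pi$ along the
hyperplanes where one of them is an integer, and group the resulting convex
polytopes according to the symbol. This is a polytopal partition of the torus.
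Generic points are regular for it, and the coding of such a point $u$ is
$w(s_u)$. Since generic points are dense, its subshift is
\[
X=\overline{\{w(s_u): u\text{ generic}\}}\subseteq Y .
\]
By lemma~\ref{encoding} and proposition~\ref{parameter}, the partition is
separating. It remains to prove that $X$ is of finite type.

\subsection{The Structure of Singular Systems}

Let $s$ be admissible, with parameter $u$. Let $h$ be one of its $4m$ functions,
and $W$ the corresponding form. Then $h(l)=\fl{\theta l+W(u)}$ whenever
$\theta l+W(u)$ is not an integer. If $W$ is not singular, there is no exception.
If $W$ is singular, there is exactly one exceptional index $l$. We give $W$ the
\emph{sign} $+$ if $h(l)=\theta l+W(u)$ at this index, and the sign $-$ if $h(l)$
is smaller by one.

A vector $v\in F^2$ \emph{realizes} the sign of $W$ if $W(u+v)-W(u)$ is non-zero
and has this sign. We call $s$ \emph{consistent} if a single vector realizes the
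signs of all the singular forms. This property is invariant under $G$.

\begin{lemma}\label{consistent}
We have $w(s)\in X$ if and only if $s$ is consistent.
\end{lemma}

\begin{proof}
If $s$ is consistent, the vectors which realize its signs form a non-empty open
cone. Take generic points $u_p\to u$ with $u_p-u$ in this cone. Then
$s_{u_p}\to s$.

Conversely, assume that $s$ is normalized and that $w(s)\in X$. By
lemma~\ref{encoding}, there is a generic $u'$ such that $s_{u'}$ agrees with $s$
at the finitely many exceptional indices. Then $u'-u$ realizes all the signs.
\end{proof}

The difficulty is that the exceptional indices of an inconsistent family of forms
might be arbitrarily far from each other. No local rule could then detect the
inconsistency. The shifts $1/q_i$ were introduced to prevent this.

We call $U^1_0,U^2_0,V^1_0,V^2_0$ the \emph{central} forms. They depend only on
$(\rho^1_0,\rho^2_0)$. Their linear parts are $(q_1,0)$, $(0,q_2)$, $(q_1,1)$ and
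$(1,q_2)$, and no two are proportional. Hence there is a multiple $Q$ of $q_1q_2$
such that $\rho^1_0,\rho^2_0\in Q^{-1}A$ as soon as two central forms are
singular.

We call side $i$ \emph{full} if, for every $j\geq1$, at least one of $U^i_j$ and
$V^i_j$ is singular. In that case, let $I_i$ be the set of those $j\geq1$ for
which $U^i_j$ is not singular, and let $C_i=\sum_{j\in I_i}c_j$. The relation
$c\cdot\rho^i=0$ then gives
\begin{equation}\label{full}
c_0\rho^i_0-C_i\sigma^i\in\Z[\theta].
\end{equation}

\begin{lemma}\label{arith}
Assume that both sides are full. Then $V^i_0$ is not singular. If $U^i_0$ is
singular, then $I_i$ is empty.
\end{lemma}

\begin{proof}By symmetry, take $i=1$. Put $\mathcal O=\mathcal O_{q_2}$, and recall the units
provided by lemma~\ref{primes}. If $V^1_0$ is singular, then
$q_1\rho^1_0+\sigma^1\in\mathcal O$. With~\eqref{full}, this is a linear system
whose determinant $\pm(c_0+q_1C_1)$ is a unit. So
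$\rho^1_0,\sigma^1\in\mathcal O$. If $U^1_0$ is singular and
$I_1\neq\emptyset$, then $\rho^1_0\in\mathcal O$, and~\eqref{full} again gives
$\sigma^1\in\mathcal O$.

In both cases $\sigma^2=\rho^1_0+1/q_1\in\mathcal O$. By~\eqref{full} on side
$2$, $\rho^2_0\in\mathcal O$. Hence $1/q_2=\sigma^1-\rho^2_0\in\mathcal O$, which
is false.
\end{proof}

Call a coordinate $\rho^i_j$ of $u$ \emph{anchored} if $\rho^i\in(Q^{-1}A)^m$, or
if $j=0$ and $\rho^i_0\in Q^{-1}A$. Call a form anchored if the coordinates which
appear in its definition are anchored.

\begin{prop}\label{anchored}
If some vector realizes the signs of all the anchored singular forms, then $s$ is
consistent.
\end{prop}

\begin{proof}
We construct a vector $v$ by choosing first
$\eta=(\eta_1,\eta_2)=(v^1_0,v^2_0)$. Say that $\eta$ is \emph{good for side $i$}
if there is $v^i\in F$, with $v^i_0=\eta_i$, such that for all $j\geq1$:
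\[
\begin{array}{l}
v^i_j\text{ has the sign of }U^i_j\text{ if this form is singular,}\\[2pt]
v^i_j+\eta_{i'}\text{ has the sign of }V^i_j\text{ if this form is singular.}
\end{array}
\]
We need an $\eta$ which realizes the central signs and is good for both sides.

\medskip\noindent\emph{The conditions on one side.}
Assume that $\eta_{i'}$ has the sign of $U^{i'}_0$ if this form is singular. We
claim that, for each $j\geq1$ separately, some number $v^i_j$ satisfies the two
conditions above. Unless $U^i_j$ and $V^i_j$ are both singular with opposite
signs, take $v^i_j$ of the required sign with $|v^i_j|>|\eta_{i'}|$.

In the remaining case $\sigma^i\in A$, so $g^i$ has an exceptional index $y$. By
the definition of $g^i$, the index $q_{i'}y$ is exceptional for $h^{i'}_0$, with
the same sign. Let $l$ be the exceptional index of $h^i_j$; that of $e^i_j$ is
$l+y$. If the signs of $(h^i_j,g^i,e^i_j)$ were $(+,+,-)$ or $(-,-,+)$, the carry
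$\kappa^i_j(l,y)$ would be $-1$ or $2$. Therefore $V^i_j$ has the sign of
$\eta_{i'}$, and we take $v^i_j=-\eta_{i'}/2$. This proves the claim.

There remains the equation $c\cdot v^i=0$. We solve it in three ways.
\begin{itemize}
\item[(A)] If side $i$ is not full, every $\eta$ which realizes the central signs
is good for it. Indeed, some $v^i_j$ with $j\geq1$ is subject to no sign
condition.
\item[(B)] If $\eta_{i'}$ has the sign of $U^{i'}_0$ whenever this form is
singular, then some value of $\eta_i$ makes $\eta$ good for side $i$. Indeed,
$c_0\neq0$.
\item[(C)] If side $i$ is full and $U^{i'}_0$ is not singular, then all points of
some line $L_i$ of equation $c_0\eta_i-C_i\eta_{i'}=\mathrm{const}$ are good for
side $i$. Indeed, $\sigma^i\notin A$, so for each $j\geq1$ exactly one of the two
forms is singular. Call $\omega_j=\pm1$ its sign. Put $v^i_j=\omega_j$ for
$j\notin I_i$, and $v^i_j=\omega_j-\eta_{i'}$ for $j\in I_i$.
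\end{itemize}

We now distinguish four cases, up to exchanging the sides.

\medskip\noindent\emph{At least two central forms are singular.}
Then $\rho^1_0,\rho^2_0,\sigma^1,\sigma^2$ belong to $Q^{-1}A$, and so do all the
coordinates of a full side. So the central forms and the forms of the full sides
are anchored. The hypothesis gives an $\eta$ which realizes the central signs and
is good for the full sides. By (A), it is good for the others.

\medskip\noindent\emph{No central form is singular.}
By (A) and (C), it is enough to take $\eta\in L_i$ for each full side $i$. If
both sides are full, the two lines meet, since $c_0^2\neq C_1C_2$
by~\eqref{large}.

\medskip\noindent\emph{The only singular central form is $V^1_0$.}
By lemma~\ref{arith}, at most one side is full. If side $i$ is full, the function
$q_1\eta_1+\eta_2$ is not constant on $L_i$, because $c_0+q_1C$ and $q_1c_0+C$
are non-zero for every partial sum $C$. So some $\eta\in L_i$ realizes the sign
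of $V^1_0$. We conclude by (A), which also covers the case where no side is full.

\medskip\noindent\emph{The only singular central form is $U^1_0$.}
If side $1$ is not full, choose $\eta_1$ of the correct sign. Then choose
$\eta_2$ by (B), and apply (A) to side $1$.

If side $1$ is full and $I_1\neq\emptyset$, then side $2$ is not full, by
lemma~\ref{arith}. As $C_1\neq0$, there is $\eta\in L_1$ with $\eta_1$ of the
correct sign. Apply (A) to side $2$.

If side $1$ is full and $I_1=\emptyset$, all the $U^1_j$ are singular, and hence
anchored. None of the $V^1_j$ is singular, since $\sigma^1\notin A$. The
hypothesis gives a vector $v^1\in F$ which realizes the signs of side $1$,
whatever $\eta_2$ is. Choose $\eta_2$ by (B).
\end{proof}

\subsection{Proof of the Theorem}

We first show that there are a compact set $B\subset F^2$ and a finite set
$S\subset A$ with the following property. Every $u\in F^2$ has a translate under
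$G$ which lies in $B$, and at which all anchored singular forms take values in
$S$. Translation by $G$ does not change which forms are anchored or singular, and
we can treat the two sides separately.
\begin{itemize}
\item If $\rho^i\in(Q^{-1}A)^m$, then $Q\rho^i\in\cN^\star$ by
lemma~\ref{lattice}. So $\rho^i$ can be moved into a fixed finite set.
\item If only $\rho^i_0$ is anchored, choose $n_0$ and $n_1$ so as to move it
into a fixed finite set. Then choose $n_2,\ldots,n_{m-1}$ so as to move
$\rho^i_1,\ldots,\rho^i_{m-2}$ into $[0,1)$.
\item Otherwise, move $\rho^i_0,\ldots,\rho^i_{m-2}$ into $[0,1)$.
\end{itemize}

Let $\mathcal K$ be the set of admissible systems whose parameter lies in $B$,
and for which no vector realizes the signs of all the forms with value in $S$.
The admissible systems with parameter in $B$ form a compact set, since the
parameter is continuous and controls each value of the system. Prescribing the
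value in $S$ and the sign of a given form is a closed condition, because the
value determines the exceptional index. There are finitely many families of such
prescriptions. Hence $\mathcal K$ is compact.

By lemma~\ref{consistent}, the compact set $w(\mathcal K)$ does not meet $X$. So
there is a finite list of patterns which do not occur in $X$, such that every
element of $w(\mathcal K)$ contains one of them. By lemma~\ref{consistent} and
proposition~\ref{anchored}, every element of $Y\setminus X$ is a shift of an
element of $w(\mathcal K)$. Therefore $X$ is obtained from $Y$ by forbidding this
finite list. It is of finite type, and theorem~\ref{existence} is proved. \qed

\section{Examples and Applications}

\subsection{The Cyclotomic Schemes}

The standard scheme for $n$-fold symmetry has frequency module $\Z[\zeta]$, where
$\zeta=e^{2\pi\mathrm{i}/n}$. Its internal space has dimension $\varphi(n)-2$,
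where $\varphi$ is Euler's function.

\begin{cor}
For $n=5$ and for every $n\geq7$, there is a polytopal Markov partition for a
minimal rotation of $\T^{\varphi(n)-2}$ whose frequency module, after a linear
change of coordinates in the plane, is $\Z[\zeta]$.
\end{cor}

\begin{proof}
The number $\lambda=2\cos(2\pi/n)$ is an algebraic integer of degree
$\varphi(n)/2\geq2$, and $\Z[\zeta]=\Z[\lambda]\oplus\Z[\lambda]\zeta$. In the
real basis $(1,\zeta)$, this is the frequency module of $\alpha_\lambda$. Apply
theorem~\ref{existence}.
\end{proof}

For $n=7$, we get a finite set of Wang tiles whose tilings are exactly the
codings, and the limits of codings, of the rotation
$(\lambda x,\lambda^2x,\lambda y,\lambda^2y)$ by a polytopal partition of $\T^4$.
This does not contradict~\cite{Lev}, since the acceptance domains are not
canonical. We do not claim that they are invariant under the symmetry of order
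$n$ of the scheme.

\subsection{Complexity}

\begin{prop}
The subshift $X$ constructed for $\alpha_\theta$ has at least $n^{2m-2}$ and at
most $O(n^{2m-2})$ patterns on $[0,n)^2$.
\end{prop}

\begin{proof}
For generic $u\in\Pi$, the pattern is determined by $O(n)$ values of the
functions of $s_u$. So it is constant on the cells of an arrangement of $O(n)$
hyperplanes in dimension $2m-2$, which gives the upper bound. Conversely, the
pattern determines $\fl{\theta l+\rho^i_j}$ for $0\leq l\leq n$ and $j\leq m-2$.
So it locates each of the $2m-2$ coordinates of $\Pi$ in one of $n+1$ intervals.
\end{proof}

For $m\geq3$, this exceeds the minimal order $n^2$ found in~\cite{Jul}. Thus
perfect rules for a polytopal pattern do not force minimal complexity.

\section{Links Between Matching Rules and Arithmetic}

\subsection{Statement of the Theorem}

\begin{theo}\label{algebraic}
A minimal rotation which has a semialgebraic Markov partition has algebraic
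entries. Conversely, to every minimal rotation with algebraic entries one can add
rows so as to obtain a minimal rotation with a polytopal Markov partition.
\end{theo}

The first part rests on a rigidity statement, which we will use again in the next
section. Fix a Markov partition for $\alpha$, and a finite set $D\subset\Z^2$
such that $X$ is defined by forbidding some patterns on $D$.

\begin{definition}
A real $k\times2$ matrix $\alpha'$ is \emph{compatible} if there are measurable
sets $P'_a\subseteq\T^k$ which cover the torus up to a null set, and such that
$\bigcap_{n\in D}(P'_{p(n)}-\alpha'n)$ is empty for every forbidden pattern $p$.
\end{definition}

\begin{prop}\label{rigid}
There are at most countably many compatible matrices.
\end{prop}

\begin{proof}
Let $\alpha'$ be compatible. For almost every $u$, define $w'_u(n)$ as the first
$a$ such that $u+\alpha'n\in P'_a$. This configuration contains no forbidden
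pattern, so it belongs to $X$. The measurable map $\psi(u)=f(w'_u)$ satisfies
$\psi(u+\alpha'n)=\psi(u)+\alpha n$.

For each coordinate $j$, the function $\exp(2\pi\mathrm{i}\psi_j)$ has a non-zero
Fourier coefficient, at some $v_j\in\Z^k$. Comparing this coefficient on the two
sides of the relation shows that $v_j\alpha'$ is congruent modulo $\Z^2$ to the
$j$-th row of $\alpha$. So $\alpha=M\alpha'+M'$, with $M$ and $M'$ integer
matrices. Since $\alpha$ is minimal, no non-zero rational row vector annihilates
$M$. Hence $\alpha'=M^{-1}(\alpha-M')$.
\end{proof}

\subsection{Proof of the Theorem}

Assume that the atoms are images of semialgebraic subsets of a cube $[-N,N]^k$,
where the integer $N$ also bounds the entries of $\alpha$. Let the coefficients
of the defining polynomials vary, and intersect the resulting sets with this
cube. Let $\mathcal S$ be the set of matrices $\alpha'$ with entries in $[-N,N]$
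for which some choice of coefficients gives sets $P'_a$ with the following two
properties. Their union is dense, and the cells of the forbidden patterns for
$\alpha'$ are empty.

Only finitely many integer translates are involved in these conditions. So
$\mathcal S$ is defined by a first order formula of ordered fields without
parameters. By the Tarski--Seidenberg theorem~\cite{BCR}, it is a semialgebraic
set defined over $\Q$. It contains $\alpha$. A semialgebraic set with empty
interior is null, so all the elements of $\mathcal S$ are compatible. By
proposition~\ref{rigid}, $\mathcal S$ is countable, and hence finite. The points
of a finite semialgebraic set defined over $\Q$ have algebraic coordinates. This
proves the first part.

Conversely, let the entries of a minimal rotation generate a real number field
$K$. Its rows are independent in $K^2/\Q^2$. Complete them to a basis, and apply
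theorem~\ref{existence}. \qed

\section{The Case of the Two-Torus}

\subsection{Statement of the Theorem}

We call a partition of $\T^2$ \emph{piecewise smooth} if its boundary is a finite
union of points and of compact embedded regular $C^2$ arcs, which meet only at
their endpoints. Such an arc is \emph{essential} if its two sides lie in
different atoms.

\begin{theo}\label{twotorus}
For a minimal rotation $\alpha$ of $\T^2$, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\alpha$ has a piecewise smooth Markov partition;
\item[\textup{(ii)}] $\alpha$ has a polygonal Markov partition;
\item[\textup{(iii)}] the four entries of $\alpha$ belong to one real quadratic
field.
\end{itemize}
Moreover, all the essential arcs of a piecewise smooth Markov partition are
straight segments.
\end{theo}

Theorem~\ref{existence} with $m=2$ shows that (iii) implies (ii), and (ii)
clearly implies (i). So fix a piecewise smooth Markov partition. Add the
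interiors of the inessential arcs to the surrounding atoms, and then do the same
with the isolated boundary points. The non-empty cells correspond to the same
patterns as before, so $X$ and $f$ do not change. The boundary is now a union of
essential arcs.

The action is free. Otherwise all the elements of $X$ would have a common
non-zero period. They would then form a non-empty one-dimensional subshift of
finite type, and such a subshift has a periodic point. Its image under $f$ would
have a finite orbit, contrary to minimality. In particular $\Gamma$ has rank $4$.

\subsection{Preliminary Lemmas}

The first lemma is Levitov's flip argument~\cite{Lev}, adapted to our setting.

\begin{lemma}\label{flip}
If $u$ is an interior point of an arc, then $u+\alpha n$ lies on the boundary for
infinitely many $n$.
\end{lemma}

\begin{proof}
Assume the contrary. Approach $u$ by regular points from each side of the arc,
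and extract limits $w,w'\in X$ of their codings. They differ at the origin, and
by~\eqref{fibre} they differ at finitely many sites only.

By minimality, some coding $w_z$ agrees with $w$ on a square which contains these
sites with a large margin. Replace $w$ by $w'$ inside this square. As $X$ is of
finite type, we obtain $w''\in X$, which differs from $w_z$ on a finite non-empty
set. The difference $f(w'')-f(w_z)$ does not change when both configurations are
shifted, and it tends to zero when the shift tends to infinity. So $f(w'')=z$.
This contradicts~\eqref{fibre}, since $z$ is regular.
\end{proof}

\begin{lemma}\label{straight}
Every arc is a segment. If $H$ is its direction, the stabilizer $\Gamma\cap H$
has rank at least $2$.
\end{lemma}

\begin{proof}
Fix an arc $E$. Discard the points $u\in E$ whose orbit contains an endpoint of
an arc. Discard also those for which some $u+\alpha n$ lies on an arc whose
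tangent there is not parallel to that of $E$ at $u$. Transverse intersections are
isolated, so we have discarded countably many points. By lemma~\ref{flip} and
freeness, the orbit of any remaining point $u$ contains infinitely many boundary
points, all with the same tangent direction as at $u$.

On each arc, the tangent direction is a $C^1$ function. By Sard's theorem, almost
every direction is a regular value on all the arcs, and is therefore attained at
finitely many points. If $E$ were not a segment, its tangent directions would
fill an interval. One of them would be a regular value attained at a remaining
point, which is a contradiction.

So all the arcs are segments. If $H$ is the direction of $E$, some segment
parallel to $H$ contains infinitely many points of one orbit. Lift it to $\R^2$
and take differences. We find that $\Gamma\cap H$ is not discrete, so its rank is
at least $2$.
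\end{proof}

\begin{lemma}\label{irrational}
There is no basis of $\R^2$ in which all the segments have rational directions.
\end{lemma}

\begin{proof}
Assume that there is one. In the corresponding coordinates, the torus is
$\R^2/L\Z^2$ for an invertible matrix $L$, and the rotation has matrix
$M=L\alpha$. Take an open rectangle, parallel to the axes, which contains
$L[0,1]^2$. Cut it along all the lines which carry a lifted segment meeting it.
We get finitely many open convex polygons, each of which projects into one atom.
They are defined by inequalities $\ell(z)<t$, with $\ell$ a rational linear form.

Let $\mathcal V$ be the $\Q$-vector space spanned by the numbers $t$ and the
entries of $L$ and $M$. Let $\tau:\mathcal V\to\R$ be a $\Q$-linear map close to
the inclusion, and replace $t,L,M$ by $\tau t,\tau L,\tau M$. We claim that
$\alpha_\tau=(\tau L)^{-1}\tau M$ is compatible.

Consider a finite system of strict linear inequalities with fixed rational
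left-hand sides. By Fourier--Motzkin elimination, its solvability depends only on
the signs of finitely many rational combinations of the right-hand sides. If
$\tau$ is close enough to the inclusion, it preserves these signs, including the
sign zero. It follows that the new polygons fill the new rectangle up to a null
set. This rectangle contains $\tau L[0,1]^2$. It also follows that the cells of
the forbidden patterns remain empty. Indeed, only finitely many intersections of
translated polygons have to be examined, uniformly for $\tau$ near the inclusion,
and their right-hand sides belong to $\mathcal V$. This proves the claim.

By proposition~\ref{rigid}, the continuous map $\tau\mapsto\alpha_\tau$ is
constant on a small ball around the inclusion. So $\tau M=(\tau L)\alpha$ on this
ball, and by linearity for all $\Q$-linear maps $\tau:\mathcal V\to\R$. Choose
$\tau$ with rational values and with $\tau L\neq0$. A non-zero row $v$ of
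$\tau L$ satisfies $v\alpha\in\Q^2$, contrary to minimality.
\end{proof}

\subsection{Proof of the Theorem}

Let $H_1,\ldots,H_p$ be the distinct directions of the segments. Any three
directions are rational in a suitable basis, so $p\geq4$ by
lemma~\ref{irrational}. The space $\Q\Gamma$ has dimension $4$ over $\Q$. Its
subspaces $\Q\Gamma\cap H_j$ have dimension at least $2$ by
lemma~\ref{straight}, and any two of them meet trivially. So they all have
dimension $2$, and any two are complementary.

Choose coordinates in which $H_1$ and $H_2$ are the axes and $H_3$ is the
diagonal. Then $\Q\Gamma=W_1\times W_2$, where $W_1,W_2\subset\R$ have dimension
$2$ over $\Q$. For $j\geq3$, let $t_j$ be the slope of $H_j$. Since
$\Q\Gamma\cap H_j$ has dimension $2$, we have $t_jW_1=W_2$. For $j=3$, this gives
$W_1=W_2$.

By lemma~\ref{irrational}, some $t_j$ is irrational. Multiplication by $t_j$
preserves $W_1$, so $K=\Q(t_j)$ is a quadratic field, and $\Q\Gamma$ is stable
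under multiplication by scalars of $K$. In the original coordinates, $\Q\Gamma$
contains $\Q^2$, and hence $K^2$. The two spaces have the same dimension, so
$\Q\Gamma=K^2$. The columns of $\alpha$ belong to this space. Thus (i) implies
(iii). The last assertion of the theorem is contained in lemma~\ref{straight}.
\qed

\end{document}
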